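\documentclass{amsart}

\usepackage{amssymb, mathtools}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\dom}{dom}
\newcommand{\rest}{\mathbin{\vartriangleright}}
\newcommand{\arest}{\mathbin{\vartriangleright'}}
\newcommand{\compo}{\mathbin{;}}
\newcommand{\pref}{\sqcup}
\newcommand{\updatesymb}{[\phantom{x}]}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\alg}{\mathfrak{A}}
\newcommand{\Ax}[1]{\textup{(Ax.#1)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title[Axiomatising complete representability directly]{A direct axiomatisation of complete representability by partial functions}
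\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of McLean's theorem that, for 14 signatures containing antidomain restriction, a single universal-existential-universal sentence defines the algebras that are meet-completely representable by partial functions. Our sentence says that the action of an algebra on its atoms is a meet-complete representation. Its sufficiency is immediate, and its necessity follows by evaluating functions at one element of the base. The proof uses no prior axiomatisation of the representable algebras, no theory of Boolean algebras, and no infinite distributive laws. It also covers the eight signatures with composition but without intersection that McLean left open.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{algebra of partial functions} is a set of partial functions closed under some chosen operations, for instance composition, intersection, or restriction. A \emph{representation} of an abstract algebra is an isomorphism onto such an algebra. For each choice of operations, one would like axioms telling us which algebras have a representation. Jackson and Stokes have found finite sets of axioms for a large family of signatures \cite{JS11,JS23}.

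A representation is \emph{meet complete} when every infimum that exists is sent to an intersection, and \emph{join complete} when every supremum that exists is sent to a union. Such representations underlie the discrete duality of \cite{BM22b}. Their definition quantifies over arbitrary subsets, so having one need not be a first-order property. Hirsch and Hodkinson showed that it is first order for Boolean algebras, but not for relation algebras \cite{HH97}.

For partial functions, complete representability was axiomatised by McLean for composition, intersection, and antidomain \cite{M17}, and by Borlido and McLean for difference and domain restriction \cite{BM22a}. Both results are subsumed by the main theorems of \cite{M23} (Theorems~7.1 and~7.4). These provide a universal-existential-universal sentence for each of 14 expressively distinct signatures containing \emph{antidomain restriction}.

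The proof in \cite{M23} imports the Jackson--Stokes axiomatisations and the Hirsch--Hodkinson description of complete representations of Boolean algebras. It establishes several infinite distributive laws, checks one operation at a time that a Cayley-style action on the atoms is a representation, and finally converts a distributive law into a first-order condition.

In this paper we reach the same theorems without these steps. The action on the atoms is first-order definable in any algebra, representable or not, so we can take as our axioms the assertion that it is a meet-complete representation. Two observations make this work. First, a representation is meet complete exactly when each pair occurring in it lies in a \emph{least} function, a condition with no quantifier over subsets. Second, in a meet-complete representation an atom is determined by any one of its pairs. This lets us read off the behaviour of the action, for all the pointwise operations at once, from a single element of the base. Intersection plays no special role, so we also obtain the eight remaining signatures of \cite{M23}, answering Problem~8.1 there. We know of no earlier solution to that problem.

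The action itself is McLean's (\cite[Proposition~5.1]{M17} and \cite[Proposition~6.1]{M23}), except that we omit a quotient. Treating an absent composition as constantly zero is a device from \cite{JS23}, also used in \cite{M23}. Other antecedents are noted where they arise. No proof below relies on a cited result.

In Section~\ref{sec:algebras} we define the algebras, and in Section~\ref{sec:complete} we prove the two observations. In Section~\ref{sec:representation} we list the axioms and show that they are sufficient and necessary. In Section~\ref{sec:axiom} we count quantifiers to obtain the main result (Theorem~\ref{thm:main}), and then recover the order-theoretic characterisation given in \cite{M23}. Section~\ref{sec:problem} poses a problem.

\section{Algebras of partial functions and their representations}\label{sec:algebras}

This section fixes notation. Throughout, algebras are nonempty and $\sigma$ is a signature satisfying
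\begin{equation}\label{eq:signatures}
\{\arest\} \subseteq \sigma \subseteq \{\arest, \wedge, \updatesymb, \pref\}
\quad\text{or}\quad
\{\arest, \compo\} \subseteq \sigma \subseteq \{\arest, \compo, \wedge, \updatesymb, \pref, \D, \A\}.
\end{equation}
These are the signatures studied in \cite{M23}, of which 22 are expressively distinct. We regard a partial function $f$ as a set of pairs and write $f(y) = \bot$ when $y$ is outside its domain $\dom(f)$.

\begin{definition}\label{def:operations}
Let $f$ and $g$ be partial functions on a set $X$. Their \defn{composition} $f \compo g$ is obtained by applying $f$ and then $g$. Each of the other operations produces the partial function $h$ whose value at $y \in X$ is given by the following table.
\[
\begin{array}{l|c|c|c|c}
\text{operation} & h & \text{test} & h(y)\text{ if true} & h(y)\text{ if false}\\ \hline
\text{antidomain restriction} & f \arest g & f(y) = \bot & g(y) & \bot\\
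\text{intersection} & f \wedge g & f(y) = g(y) & f(y) & \bot\\
\text{update} & f[g] & \bot \in \{f(y), g(y)\} & f(y) & g(y)\\
\text{preferential union} & f \pref g & f(y) = \bot & g(y) & f(y)\\
\text{domain} & \D(f) & f(y) = \bot & \bot & y\\
\text{antidomain} & \A(f) & f(y) = \bot & y & \bot
\end{array}
\]
An \defn{algebra of partial functions} with \defn{base} $X$ is a nonempty set of partial functions on $X$ closed under the operations in $\sigma$.\footnote{In \cite{M23} the base is required to be the union of all the domains and ranges. This makes no difference: only $\A$ depends on the base, and if $\A \in \sigma$ then the algebra contains the identity function $\A(f \arest f)$ on $X$.} A \defn{representation} of a $\sigma$-algebra is an isomorphism onto an algebra of partial functions.
\end{definition}

We use the abbreviations
\begin{equation}\label{eq:abbreviations}
0 \coloneqq a \arest a, \qquad a \rest b \coloneqq (a \arest b) \arest b, \qquad a \leq b \iff a \rest b = a.
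\end{equation}
For partial functions, $0$ is the empty function, $a \rest b$ is the restriction of $b$ to $\dom(a)$, and $\leq$ is inclusion. Note also that $c \arest a = a \setminus c$ whenever $c \subseteq a$.

\section{Complete representations and atoms}\label{sec:complete}

In this section we describe meet completeness in terms of individual pairs and see what it implies about atoms.

\begin{definition}
A representation $\theta$ of $\alg$ is \defn{meet complete} if $\theta(\bigwedge S) = \bigcap_{s \in S} \theta(s)$ for each nonempty $S \subseteq \alg$ that has a meet. It is \defn{join complete} if $\theta(\bigvee S) = \bigcup_{s \in S} \theta(s)$ for each $S \subseteq \alg$ that has a join. An \defn{atom} is an element minimal among those different from $0$.
\end{definition}

We call an algebra of partial functions meet or join complete when its identity map is. Thus a representation has one of these properties exactly when its image does.

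The first lemma adapts to partial functions the argument of \cite{HH97} that complete and atomic representations of Boolean algebras coincide.

\begin{lemma}\label{lem:least}
An algebra of partial functions $\alg$ is meet complete if and only if, for every pair $z \in \bigcup \alg$, there is a least element of $\alg$ containing $z$. In that case these least elements are atoms.
\end{lemma}

\begin{proof}
Suppose the least elements exist, and let the nonempty set $S$ have meet $m$. Certainly $m \subseteq \bigcap S$. If $z \in \bigcap S$, then the least element containing $z$ is a lower bound for $S$, so $z \in m$.

Conversely, suppose $\alg$ is meet complete. Let $z \in a \in \alg$ and $F = \{b \in \alg \mid z \in b\}$. As $\bigcap F \neq \varnothing$, the element $0$ is not the meet of $F$, so $F$ has a nonzero lower bound. Any such bound $c$ contains $z$, for otherwise $c \arest a = a \setminus c$ belongs to $F$, giving $c \subseteq a \setminus c$ and hence $c = 0$. So every nonzero lower bound of $F$ is the least element of $F$. There is therefore exactly one, and it is an atom.
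\end{proof}

The second lemma is what allows us to compute at a single element of the base. Its first part is implicit in the proof of \cite[Proposition~6.1]{M23}.

\begin{lemma}\label{lem:atom}
Let $p$ be an atom of an algebra of partial functions $\alg$, and put $\alg_p = \{c \in \alg \mid \dom(c) \subseteq \dom(p)\}$.
\begin{enumerate}
\item\label{item:atom} Every nonzero member of $\alg_p$ is an atom with the same domain as $p$.
\item\label{item:evaluation} If $\alg$ is meet complete, or if $\wedge \in \sigma$, then for each $x \in \dom(p)$ the evaluation map $c \mapsto c(x)$ is injective on $\alg_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{item:atom} If $0 \neq c \in \alg_p$, then $0 \neq c \rest p \leq p$. So $c \rest p = p$, and $\dom(c) = \dom(p)$. The same applies to any nonzero $d \leq c$, which must therefore equal $c$.

\eqref{item:evaluation} Distinct atoms have meet $0$, so under either hypothesis they are disjoint. Let $c, d \in \alg_p$ satisfy $c(x) = d(x)$, and apply \eqref{item:atom}. If the common value is $\bot$, then $c = d = 0$. Otherwise $c$ and $d$ are atoms sharing a pair, so again $c = d$.
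\end{proof}

When $\wedge \in \sigma$, it is usual to say simply \defn{complete}, on account of the following known fact \cite{M17,BM22a,M23}. We prove it so that our main theorem covers either reading of the word.

\begin{lemma}\label{lem:join}
If $\wedge \in \sigma$, then an algebra of partial functions is meet complete if and only if it is join complete.
\end{lemma}

\begin{proof}
The algebra is closed under set difference, since $a \setminus c = (a \wedge c) \arest a$.

Suppose it is meet complete. The empty join is $\varnothing$, so consider a nonempty $S$ with join $j$. If $c$ is a lower bound for $\{j \setminus s \mid s \in S\}$, then $c \subseteq j$ and $j \setminus c$ is an upper bound for $S$, so $c = 0$. Hence $\bigcap_{s \in S} (j \setminus s) = \varnothing$, that is, $j = \bigcup S$.

Suppose it is join complete. Let $S$ have meet $m$, and let $a \in S$. If $c$ is an upper bound for $\{a \setminus s \mid s \in S\}$, then $a \setminus c$ is a lower bound for $S$, so $a \setminus m \subseteq c$. Thus the upper bound $a \setminus m$ is the least one. Hence $a \setminus m = \bigcup_{s \in S} (a \setminus s)$, that is, $m = \bigcap S$.
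\end{proof}

\section{A definable representation}\label{sec:representation}

We now write down the axioms and prove them correct. Let $\alg$ be any $\sigma$-algebra, not assumed to be representable. The first axiom makes the abbreviation $0$ in \eqref{eq:abbreviations} unambiguous.
\begin{itemize}
\item[\Ax1] $a \arest a = b \arest b$ for all $a$ and $b$.
\end{itemize}
In this generality, an atom is an element satisfying the universal formula
\[
\alpha(p) \colon \qquad p \neq 0 \ \text{ and }\ \forall d\, \bigl(d \leq p \implies (d = 0 \text{ or } d = p)\bigr).
\]

\begin{definition}\label{def:points}
The \defn{points} of $\alg$ are its atoms together with, if $\D, \A \notin \sigma$, a formal copy $\hat p$ of each atom $p$. For a point $u$ and $a \in \alg$, the element $u \cdot a$ of $\alg$ is given by
\[
p \cdot a =
\begin{cases}
p \compo a & \text{if } {\compo} \in \sigma\\
0 & \text{otherwise,}
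\end{cases}
\qquad\qquad
\hat p \cdot a = p \rest a.
\]
\end{definition}

In the remaining axioms, $u$ ranges over points and $a, b, q$ over elements. Free variables are universally quantified.
\begin{itemize}
\item[\Ax2] $u \cdot a$ is $0$ or an atom.
\item[\Ax3] (If ${\compo} \in \sigma$.) $u \cdot (a \compo b) = (u \cdot a) \compo b$ and $0 \compo b = 0$.
\item[\Ax4] Each row of the table in Definition~\ref{def:operations} whose operation is in $\sigma$ holds with
\[
u \cdot a,\ \ u \cdot b,\ \ u \cdot c,\ \ 0,\ \ u \qquad\text{in place of}\qquad f(y),\ \ g(y),\ \ h(y),\ \ \bot,\ \ y,
\]
where $c$ is the result of applying the operation to $a$ and $b$ (or to $a$ alone).
\item[\Ax5] $a \neq b \implies \exists u\, (u \cdot a \neq u \cdot b)$.
\item[\Ax6] $u \cdot a \neq 0 \implies \exists q\, \forall b\, (u \cdot b = u \cdot a \iff q \leq b)$.
\end{itemize}
For example, the first row in \Ax4 says that $u \cdot (a \arest b)$ equals $u \cdot b$ if $u \cdot a = 0$ and equals $0$ if not. Every row is likewise a Boolean combination of equations. The point $u$ stands alone only in the rows for $\D$ and $\A$, and when one of these is in use, every point is an atom.

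\begin{proposition}\label{prop:sufficient}
If a $\sigma$-algebra $\alg$ satisfies \Ax1--\Ax6, then
\[
\theta(a)(u) =
\begin{cases}
u \cdot a & \text{if } u \cdot a \neq 0\\
\bot & \text{otherwise}
\end{cases}
\]
defines a meet-complete representation of $\alg$ whose base is the set of points.
\end{proposition}

\begin{proof}
By \Ax2, each $\theta(a)$ is a partial function on the points, and its values are atoms. The map $\theta$ preserves composition by \Ax3, preserves the other operations by \Ax4, and is injective by \Ax5. So it is a representation.

Let $(u, v) \in \theta(a)$, and take $q$ from \Ax6. Then $(u, v) \in \theta(b)$ if and only if $q \leq b$. So $\theta(q)$ is the least function in the image of $\theta$ that contains $(u, v)$. By Lemma~\ref{lem:least}, $\theta$ is meet complete.
\end{proof}

\begin{proposition}\label{prop:necessary}
Every meet-completely representable $\sigma$-algebra $\alg$ satisfies \Ax1--\Ax6.
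\end{proposition}

\begin{proof}
We may take $\alg$ to be a meet-complete algebra of partial functions. Then \Ax1 is clear. Leaving \Ax5 until last, we fix a point $u$, equal to $p$ or $\hat p$ for some atom $p$, and verify the other axioms at $u$.

If $u = p$ and ${\compo} \notin \sigma$, they are trivial, since every $u \cdot a$ is $0$ and $\D, \A \notin \sigma$. Otherwise, let $e$ be $p$ if $u = p$, and let $e$ be the identity function on $\dom(p)$ if $u = \hat p$. Whether or not $e$ belongs to $\alg$, we have the equality of partial functions
\[
u \cdot a = e \compo a \qquad\text{for all } a \in \alg.
\]
This gives \Ax3. It also shows that $u \cdot a \in \alg_p$, which gives \Ax2 by Lemma~\ref{lem:atom}\eqref{item:atom}.

Now choose a pair $(x, y) \in e$. Evaluation at $x$ sends
\[
u \cdot a \mapsto a(y) \quad (a \in \alg), \qquad 0 \mapsto \bot, \qquad u \mapsto y \quad (\text{if } u = p).
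\]
By Lemma~\ref{lem:atom}\eqref{item:evaluation}, two of these elements are equal if and only if their images are. So each instance of \Ax4 is equivalent to the corresponding row of the table for the functions $a$ and $b$ at $y$, and that row is true by definition. Likewise, if $u \cdot a \neq 0$ then $a(y) \neq \bot$, and Lemma~\ref{lem:least} provides a least element $q$ containing $(y, a(y))$. Then
\[
u \cdot b = u \cdot a \iff b(y) = a(y) \iff q \leq b,
\]
which is \Ax6.

Finally, let $a \neq b$, and choose $x$ with $a(x) \neq b(x)$. One of $a$ and $b$ is defined at $x$, so by Lemma~\ref{lem:least} some atom $p$ is too. Then $p \rest a \neq p \rest b$. If $\D, \A \notin \sigma$, the point $\hat p$ witnesses \Ax5. Otherwise $\D(p) = \A(\A(p))$ belongs to $\alg$ and is an atom by Lemma~\ref{lem:atom}\eqref{item:atom}. It witnesses \Ax5 because $\D(p) \compo c = p \rest c$ for all $c$.
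\end{proof}

\section{Axiomatising the classes}\label{sec:axiom}

All that is left is to inspect the form of the axioms. The cases ${\compo} \notin \sigma$ and $\{\compo, \wedge\} \subseteq \sigma$ of the following are Theorems~7.1 and~7.4 of \cite{M23}. The remaining case answers Problem~8.1 of that paper.

\begin{theorem}\label{thm:main}
For each signature $\sigma$ satisfying \eqref{eq:signatures}, there is a universal-existential-universal first-order sentence whose models are exactly the $\sigma$-algebras that are meet-completely representable by partial functions. In particular, these algebras form a basic elementary class. If $\wedge \in \sigma$, the same sentence defines the join-completely representable algebras.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:sufficient} and~\ref{prop:necessary}, the class is defined by \Ax1--\Ax6. Both $p \cdot a$ and $\hat p \cdot a$ are $\sigma$-terms in $p$ and $a$. So a quantifier over points is a quantifier over atoms followed by a conjunction or disjunction of at most two cases. Besides the equation \Ax1, we thus have finitely many sentences of the following shapes, where $\psi$ denotes a quantifier-free formula and $t$ a term.
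\[
\begin{array}{ll}
\Ax2 & \forall p, a\ \bigl(\neg\alpha(p) \text{ or } t = 0 \text{ or } \alpha(t)\bigr)\\[2pt]
\Ax3,\ \Ax4 \quad & \forall p, a, b\ \bigl(\neg\alpha(p) \text{ or } \psi\bigr)\\[2pt]
\Ax5 & \forall a, b\ \bigl(a = b \text{ or } \exists p\, (\alpha(p) \text{ and } \psi)\bigr)\\[2pt]
\Ax6 & \forall p, a\ \bigl(\neg\alpha(p) \text{ or } \exists q\, \forall b\ \psi\bigr)
\end{array}
\]
In each, $0$ may be written as $a \arest a$. Since $\alpha$ is universal and $\neg\alpha$ is existential, each sentence has a universal-existential-universal prenex form, and hence so does their conjunction. The last assertion follows from Lemma~\ref{lem:join}.
\end{proof}

The quantifier prefix is known to be best possible: by \cite[Proposition~4.8]{M23}, none of these classes is defined by an existential-universal-existential theory.

For its 14 signatures, \cite{M23} also describes the meet-completely representable algebras among the representable ones. Theorem~\ref{thm:main} did not need this description, but it follows quickly from our arguments. The atoms are \defn{separating} if, whenever $a \nleq b$, some atom lies below $a$ but not below $b$.

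\begin{corollary}[McLean \cite{M23}]
Suppose ${\compo} \notin \sigma$ or $\wedge \in \sigma$. A representable $\sigma$-algebra is meet-completely representable if and only if its atoms are separating and, when ${\compo} \in \sigma$, we have $a \compo \bigvee S = \bigvee_{s \in S} (a \compo s)$ whenever $\bigvee S$ exists.
\end{corollary}

\begin{proof}
In a meet-complete algebra of partial functions, the least element containing a pair from $a \setminus b$ is an atom below $a$ but not below $b$. If ${\compo} \in \sigma$, then joins are unions by Lemma~\ref{lem:join}, and composition distributes over unions.

Conversely, let $\alg$ be an algebra of partial functions satisfying the conditions. By Proposition~\ref{prop:sufficient} it is enough to verify the axioms, and we follow the proof of Proposition~\ref{prop:necessary}. Nothing changes for \Ax1--\Ax3, nor for \Ax4 if $\wedge \in \sigma$. If $\wedge \notin \sigma$, the tests in \Ax4 only compare elements with $0$. By Lemma~\ref{lem:atom}\eqref{item:atom}, evaluation at any $x \in \dom(p)$ preserves their outcomes. The equation then demanded holds at every $x \in \dom(p)$, and so it holds.

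For \Ax5, we may assume $a \nleq b$. An atom $p$ below $a$ but not below $b$ satisfies $p \rest a = p \neq p \rest b$, and we conclude as before.

For \Ax6 at $\hat p$, take $q = p \rest a$. This has the same domain as $p$, so $p \rest b = q$ if and only if $q \leq b$. For \Ax6 at $p$, we may assume ${\compo}, \wedge \in \sigma$ and $p \compo a \neq 0$. By separation, $a$ is the join of the atoms below it, so by distributivity $p \compo q \neq 0$ for some atom $q \leq a$. Let $(x, y) \in p$. By Lemma~\ref{lem:atom}\eqref{item:atom}, $p \compo q$ is defined at $x$, so $(y, a(y)) \in q$. Any $b$ containing this pair has $q \wedge b \neq 0$ and hence $q \leq b$. So $q$ is the least element containing $(y, a(y))$, and again we conclude as before.
\end{proof}

\section{An open problem}\label{sec:problem}

Without intersection, a join-complete representation need not be meet complete \cite[Examples~3.7 and~3.8]{M23}. The least elements of Lemma~\ref{lem:least} may then be missing, and our argument does not apply.

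\begin{problem}
Let $\sigma$ satisfy \eqref{eq:signatures}, with $\wedge \notin \sigma$. Do the $\sigma$-algebras that are join-completely representable by partial functions form an elementary class?
\end{problem}

\end{document}
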